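# The Rotational Contribution to the (Z,A) Dependence of Coherent Muon-to-Electron Conversion

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing tables of coherent muon-to-electron conversion rates replace each nucleus by a spherical one. We show that for deformed nuclei this omits a coherent term of the same order, β², as the deformation correction already included. The electron can leave in a d wave, with the nucleus remaining in its ground-state rotational band, and such events fall inside the experimental signal window. Firstly, we show that in the adiabatic limit the rate summed over the band equals the rate in the static deformed field, for any initial spin state. Secondly, we extend the standard rate formula to order β², which requires two new overlap integrals for each operator. Finally, we evaluate these integrals with Dirac–Coulomb wave functions. The vector, dipole and scalar rates increase by up to 12%, 15% and 22% in the rare earths, and by 17%, 23% and 49% in ²³⁸U. For fixed nuclear densities we estimate these corrections to be accurate to 10–25% of their size.

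## I. INTRODUCTION

The best limit on μ→e conversion in the field of a nucleus, $R_{\mu e}<7\times10^{-13}$, was obtained by SINDRUM II with gold [1]. Mu2e and COMET aim to improve on it by about four orders of magnitude with aluminum [2]. If they see a signal, the dependence of the rate on the target will be used to separate the dipole, scalar and vector couplings [3–5]. Heavy targets give the largest contrast, and proposed facilities could make them usable [6].

Most stable nuclei with $60\le Z\le80$ are deformed. Borrel, Hitlin and Middleton [7] included this in their calculation for 236 isotopes by constructing an equivalent spherical density for each deformed nucleus. That procedure accounts for the angular average of the density. It does not account for conversion on the quadrupole component.

The quadrupole amplitude is coherent, being proportional to $Z\beta$, and it costs almost no energy. The first $2^+$ state lies at 81 keV in ¹⁶⁶Er and at 45 keV in ²³⁸U, whereas the Mu2e signal window is 1.3 MeV/c wide [8]. The quantity an experiment measures is therefore the rate summed over the rotational band. We calculate this rate in Sec. III and discuss its consequences for the choice of target in Sec. IV.

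## II. REVIEW OF EXISTING LITERATURE

### A. Spherical overlap integrals

Kitano, Koike and Okada [3] expressed the coherent rate through five monopole overlap integrals $D$, $S^{(p,n)}$ and $V^{(p,n)}$. Heeck, Szafron and Uesaka [9] evaluated them for all abundant stable isotopes. Reference [7] added deformation by increasing the skin thickness at fixed Barrett moment. Noël and Hoferichter [10] and Heinz *et al.* [11] have since obtained quantified uncertainties, including *ab initio* results for ²⁷Al, ⁴⁸Ca and ⁴⁸Ti. For heavy nuclei, Refs. [7, 9] remain the determinations quoted in the recent review [12]. All of these calculations use spherical densities and $j=1/2$ electrons.

### B. Higher multipoles and nuclear excitation

Total inelastic strengths were estimated by Weinberg and Feinberg [13] and later computed in the quasiparticle random-phase approximation [14]. The work closest to ours is that of Haxton, Rule and collaborators. Their effective theory includes all elastic multipoles [15] and transitions to individual excited states [16]. The inelastic calculation treats Al and Ti, with effective-momentum plane waves, a constant muon wave function and no lower muon component. It finds that inelastic transitions hardly modify the coherent signal in aluminum. We find that they do in heavy deformed nuclei.

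Two ideas that we use come from scattering theory. Unresolved rotational levels are known to fill in the diffraction pattern in electron scattering [17]. Holding the nuclear orientation fixed during a fast process is the adiabatic approximation [18].

### C. Goal of this study

Our treatment differs from the existing tables in three ways:

- We calculate the rate summed over the ground-state band.
- We derive all terms of order β², including the polarization of the muon and the Coulomb coupling of the electron partial waves.
- We give the new overlap integrals in a form that can be applied to each deformed isotope of Ref. [7].

## III. ATOMIC NUMBER DEPENDENCE OF μ→e CONVERSION

### A. Theoretical background

We write $m=m_\mu$ and neglect the electron mass and nuclear recoil. The proton density $\rho$ is normalized to one and, as in Ref. [7], identified with the charge density. The Coulomb potential energy is $-\Phi$, with $-\nabla^2\Phi=e^2Z\rho$. The muon and electron Hamiltonians are

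$$h_\mu=\boldsymbol\alpha\cdot\mathbf p+\gamma^0m-\Phi,\qquad h_e=\boldsymbol\alpha\cdot\mathbf p-\Phi .$$

Both leptons have energy $W=m-E_b$, where $E_b$ is the muon binding energy.

For each electron chirality $X=L,R$, the transition operator $T$ is a linear combination of

$$T_V=\frac{Z\rho}{2\sqrt2},\qquad T_S=\gamma^0\frac{Z\rho}{2\sqrt2},\qquad T_D=\frac{2\sqrt2\,m}{e}\,i\boldsymbol\gamma\cdot\nabla\Phi \tag{1}$$

and the two neutron operators. The coefficients are the couplings of Ref. [3]. Since $\gamma_5$ commutes with $h_e$, the chiralities do not interfere. For a reflection-symmetric nucleus the term odd in $\gamma_5$ vanishes by parity, so the chiral projector contributes only a constant factor. The rate in a static field is then

$$\Gamma=2G_F^2\sum_X\mathcal M_X,\qquad \mathcal M=2\pi\langle\mu|T^\dagger\delta(W-h_e)T|\mu\rangle . \tag{2}$$

Electron states are normalized to $2\pi\delta(W-W')$. For a spherical nucleus $\mathcal M=|I|^2$, where $I$ is the usual linear combination of $D$, $S^{(p,n)}$ and $V^{(p,n)}$.

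#### 1. The sum over the rotational band

Rotational energies are of order 0.1 MeV. Exciting the muon to a d state takes several MeV, and the electron carries about 95 MeV. We therefore neglect the rotational energy, and with it the rotational currents. The nuclear orientation $\Omega$ is then conserved during conversion.

At each orientation the lowest muon level is a doublet $|\mu_s\rangle$ in the body frame. Any initial state has the form $\sum_s\Psi_s(\Omega)|\mu_s\rangle$. The wave functions of the band are complete in $\Omega$, so summing the golden rule over the band replaces $\mathcal M$ by

$$\int d\Omega\sum_{s,s'}\Psi_s^*\,\mathcal M_{ss'}\Psi_{s'},\qquad \mathcal M_{ss'}=2\pi\langle\mu_s|T^\dagger\delta(W-h_e)T|\mu_{s'}\rangle . \tag{3}$$

Rotations by π about the three principal axes commute with $h_\mu$, $h_e$ and $T$, and hence with the matrix $\mathcal M_{ss'}$. On states of half-integer spin these rotations anticommute with each other, so they act irreducibly on the doublet. By Schur's lemma, $\mathcal M_{ss'}=\mathcal M\delta_{ss'}$.

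The band-summed rate is therefore Eq. (2), evaluated in the intrinsic deformed field. It does not depend on the nuclear spin, the polarization or the hyperfine populations. In the adiabatic limit this holds to all orders in β and $Z\alpha$.

#### 2. The rate at order β²

Let $b=\beta/\sqrt{4\pi}$ and $\mathcal Y=\sqrt{4\pi}\,Y_{20}$, so that $\mathcal Y^2$ has unit angular average. We expand

$$\rho=\rho_0(r)+\rho_2(r)\mathcal Y+\dots,\qquad \Phi=\Phi_0(r)+\Phi_2(r)\mathcal Y+\dots,$$

and correspondingly $T=T_0+T_2+\dots$. The subscript 0 denotes the full angular average. The quadrupole terms are of order β. Higher multipoles are of order β² and first affect the rate at order β⁴.

The spin-angle functions satisfy

$$\mathcal Y\,\chi_{-1}^{1/2}=\sqrt{w_{-3}}\,\chi_{-3}^{1/2}-\sqrt{w_2}\,\chi_2^{1/2},\qquad w_{-3}=\tfrac35,\quad w_2=\tfrac25 . \tag{4}$$

The lower components have the same coefficients, because $\boldsymbol\sigma\cdot\hat{\mathbf r}$ commutes with $\mathcal Y$. Two electron channels thus open at first order: $d_{5/2}$ ($\kappa=-3$) and $d_{3/2}$ ($\kappa=2$). We use round brackets for matrix elements with these coefficients removed.

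Let $\mu$ and $e_\kappa$ be the solutions in the potential $\Phi_0$. The field $\Phi_2$ produces two first-order corrections:

- The muon acquires normalizable components $\delta\mu_\kappa$, which solve $(h_\mu-W)\delta\mu_\kappa=\Phi_2\mu$ in channel $\kappa$.
- The electron wave $e_\kappa$ acquires components $\delta e_{\kappa\to\kappa'}$, which solve $(h_e-W)\delta e=\Phi_2e_\kappa$ in channel $\kappa'$. We choose them regular at the origin and proportional to the irregular solution at infinity. The proportionality constant for s–d mixing is called $K_\kappa$.

The d-wave amplitudes are then

$$Q_\kappa=(e_\kappa|T_2|\mu)+(e_\kappa|T_0|\delta\mu_\kappa)+(\delta e_{\kappa\to-1}|T_0|\mu). \tag{5}$$

The s-wave amplitude is $I+\delta I$, with $I=(e_{-1}|T_0|\mu)$ and

$$\delta I=\sum_\kappa w_\kappa\big[(e_{-1}|T_2|\delta\mu_\kappa)+(\delta e_{-1\to\kappa}|T_2|\mu)\big]+\delta I_2 . \tag{6}$$

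Here $\delta I_2$ is the change in the s-wave matrix element of $T_0$ at second order in $\Phi_2$.

Standing waves with reaction matrix $K$ have the overlap matrix $1+K^2$. Hence $\mathcal M=\mathcal A^\dagger(1+K^2)^{-1}\mathcal A$, where $\mathcal A$ is the vector of amplitudes. The s–d entries of $K^2$ are of order β², and they multiply an amplitude of order β. Expanding gives

$$\boxed{\;\mathcal M=|I|^2+\tfrac35|Q_{-3}|^2+\tfrac25|Q_2|^2+2\,\mathrm{Re}(I^*\delta I)-|I|^2\sum_\kappa w_\kappa K_\kappa^2+O(\beta^3).\;} \tag{7}$$

The existing tables contain only $|I|^2$. We call the first term of Eq. (5) the *direct* term, and from here on $Q_\kappa$ denotes that term. The remaining corrections in Eq. (7) involve the action of $\Phi_2$ on the leptons. Appendix B estimates that together they change the direct contribution by a few percent.

#### 3. Radial integrals

Let $k(r)=W+\Phi_0(r)$. We write the muon radial functions as $r(g,f)=(u,-\epsilon u)$ and the electron functions as $r(g,f)=\sqrt2\,(G_\kappa,F_\kappa)$, with $G^2+F^2\to1$ at infinity. The Dirac equations are

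$$\begin{aligned}u'/u&=1/r-(k+m)\epsilon, & \epsilon'&=-2\epsilon/r+k-m+(k+m)\epsilon^2,\\ G'&=-\kappa G/r+kF, & F'&=\kappa F/r-kG .\end{aligned} \tag{8}$$

The vector (upper sign) and scalar (lower sign) integrals are

$$Q_\kappa^{V,S}=\frac Z2\int_0^\infty\rho_2\,u\,(G_\kappa\mp\epsilon F_\kappa)\,dr . \tag{9}$$

For the dipole, note that $h_e\gamma^0\phi-\gamma^0\phi\,h_\mu$ has no matrix element between states of equal energy, for any function $\phi$. Evaluating this operator gives

$$\langle e|i\boldsymbol\gamma\cdot\nabla\phi|\mu\rangle=\langle e|\phi\,(2k\gamma^0-m)|\mu\rangle .$$

Equation (8) also implies

$$u\big[(2k-m)G+(2k+m)\epsilon F\big]=-\big[u(F-\epsilon G)\big]'+\frac{\kappa+1}{r}\,u(F+\epsilon G).$$

Taking $\phi=\Phi_2\mathcal Y$ and integrating by parts, we obtain

$$Q_\kappa^D=\frac{4m}{e}\int_0^\infty u\Big\{\Big[\Phi_2'+\frac{\kappa+1}{r}\Phi_2\Big]F_\kappa-\Big[\Phi_2'-\frac{\kappa+1}{r}\Phi_2\Big]\epsilon G_\kappa\Big\}dr . \tag{10}$$

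For $\kappa=-1$, Eq. (8) gives $[u(F+\epsilon G)]'=-mu(G+\epsilon F)$. The usual scalar integral is therefore exactly a surface term:

$$S^{(p)}=\frac{Z}{2m}\int_0^\infty\rho_0'\,u\,(F_{-1}+\epsilon G_{-1})\,dr . \tag{11}$$

It probes the wave functions in the same region as Eq. (9), so we can use it to test them.

### B. Methodology

All numbers below follow by direct arithmetic from the formulas of this section. Appendix A lists the intermediate values.

#### 1. The quadrupole density

We use the deformed Fermi distribution of Ref. [7],

$$\rho=\frac{n_0}{1+\exp[(r-c-cb\mathcal Y)/a]} .$$

This is a sharp surface at $c+cb\mathcal Y+y$, averaged over a logistic displacement $y$ of variance $\sigma_0^2=\pi^2a^2/3$. The angular averages of $\mathcal Y^3$ and $\mathcal Y^4$ are $2\sqrt5/7$ and $15/7$. The normalization is thus

$$n_0^{-1}=\frac{4\pi}{3}\Big[c^3+3c(\sigma_0^2+c^2b^2)+\frac{2\sqrt5}{7}(cb)^3\Big].$$

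For any function $H$, the integral $\int\rho_2H\,dr$ is the average of $n_0\mathcal Y\int_c^{c+cb\mathcal Y}H(r+y)\,dr$. Expanding about $c$ shows that $\rho_2/(n_0cb)$ is a normalized distribution, with mean and variance

$$\bar r=c+\frac{\sqrt5}{7}cb,\qquad \sigma^2=\sigma_0^2+\frac{30}{49}c^2b^2 . \tag{12}$$

We evaluate averages over it by the three-point rule

$$\langle H\rangle=\tfrac{16}{21}H(\bar r)+\tfrac5{42}\big[H(\bar r+\delta)+H(\bar r-\delta)\big],\qquad \delta^2=4.2\,\sigma^2 . \tag{13}$$

This rule reproduces the moments of a logistic distribution through fifth order.

#### 2. Lepton wave functions

For $\Phi_0$ we take a uniform sphere with the Barrett radius $R$ tabulated in Ref. [7]. Inside it,

$$k=k_0-k_2r^2,\qquad k_0=W+\frac{3Z\alpha}{2R},\qquad k_2=\frac{Z\alpha}{2R^3}.$$

The interior muon solution is $g=\sum g_nr^{2n}$, $f=-\sum f_nr^{2n+1}$, with

$$(2n+3)f_n=(k_0-m)g_n-k_2g_{n-1},\qquad (2n+2)g_{n+1}=k_2f_{n-1}-(k_0+m)f_n .$$

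Outside, we insert the asymptotic series $\epsilon=\sum\epsilon_nr^{-n}$ in Eq. (8). It starts from $\epsilon_0=[(m-W)/(m+W)]^{1/2}$, and we keep terms through $n=5$. Matching $\epsilon$ at $R$ determines $W$. Equation (8) gives $(u^2\partial_W\epsilon)'=u^2(1+\epsilon^2)$, so the normalization follows from the same two series:

$$u_R^{-2}=\partial_W\epsilon_{\rm in}(R)-\partial_W\epsilon_{\rm out}(R),\qquad u_R\equiv u(R). \tag{14}$$

For the electron we use the variable $z=\int_0^rk\,dr$. With $\omega=\kappa/(kr)$ and primes denoting $d/dz$, Eq. (8) becomes

$$G''=(\omega^2-\omega'-1)G,\qquad F''=(\omega^2+\omega'-1)F .$$

In the nuclear region $\omega\simeq\kappa(1/z+\vartheta z)$, where $\vartheta=Z\alpha/[3(k_0R)^3]\simeq0.0025$. To first order in $\vartheta$,

$$G_\kappa=s_+^{-1/2}\hat j_l(s_+z),\qquad F_\kappa=\mathrm{sgn}(\kappa)\,s_-^{-1/2}\hat j_{l-\mathrm{sgn}\,\kappa}(s_-z),\qquad s_\pm^2=1-\kappa(2\kappa\mp1)\vartheta . \tag{15}$$

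Here $\hat j_l(z)=zj_l(z)$, and $l$ is the orbital angular momentum of the upper component. The factors $s_\pm^{-1/2}$ come from flux-conserving WKB continuation to infinity. They differ from one by at most 1.4%.

#### 3. The dipole integral

A quadrupole shell at radius $r_s$ produces the potential

$$\Phi_2=\frac{e^2Zn_0cb}{5}\times\begin{cases}r^2/r_s, & r<r_s,\\ r_s^4/r^3, & r>r_s.\end{cases}$$

We insert this in Eq. (10) and remove $F$ by parts, using $(r^\kappa G)'=kr^\kappa F$. The result is $Q^D_\kappa=4eZn_0cb\,\langle P_\kappa\rangle$, where the average is over $r_s$ and

$$\begin{aligned}P_{-3}&=\frac mk uG\Big|_{r_s}-\frac m5\Big[r_s^4\!\int_{r_s}^\infty\!\frac{(5\xi-\epsilon)uG}{r^4}dr+\frac4{r_s}\!\int_0^{r_s}\!r\epsilon uG\,dr\Big],\\ P_2&=\frac mk uG\Big|_{r_s}+\frac m5\Big[\frac1{r_s}\!\int_0^{r_s}\!r(5\xi+\epsilon)uG\,dr+6r_s^4\!\int_{r_s}^\infty\!\frac{\epsilon uG}{r^4}dr\Big].\end{aligned} \tag{16}$$

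We have defined $\xi=[(k+m)\epsilon+k'/k]/k$.

The brackets are corrections of 20–40%, and their effects largely cancel in the weighted sum over channels. We evaluate them at $r_s=\bar r$ in a simple surface model. In units $\bar r=1$, we set

$$G=\hat j_2(xr),\qquad g\propto e^{\nu(1-r^2)/2},\qquad \epsilon\propto r,\qquad \xi\propto r,$$

where $x=z(\bar r)$ and $\nu=\bar r(k+m)\epsilon$ at $\bar r$. Repeated integration by parts gives

$$\begin{aligned}L_n&\equiv\int_0^1r^{n+1}\hat j_n(xr)\,e^{\nu(1-r^2)/2}dr=\sum_{p\ge0}\frac{\nu^p\,\hat j_{n+1+p}(x)}{x^{p+1}},\\ E&\equiv\int_1^\infty r^{-2}\hat j_2(xr)\,e^{\nu(1-r^2)/2}dr\simeq\frac{\hat j_1(x)}{x}-\frac{\nu\sin x}{x^2}+\frac{\nu^2\cos x}{x^3}.\end{aligned}$$

Then $\langle P_\kappa\rangle\simeq d_\kappa\langle uG_\kappa\rangle$. With all functions evaluated at $\bar r$,

$$d_{-3}=\frac mk-\frac{m\bar r\,[(5\xi-\epsilon)E+4\epsilon L_2]}{5\hat j_2(x)},\qquad d_2=\frac mk+\frac{m\bar r\,[(5\xi+\epsilon)L_2+6\epsilon E]}{5\hat j_2(x)} .$$

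In units of $m^{5/2}$, the new overlap integrals are

$$Q_\kappa^{V,S}=\mathcal N(A_\kappa\mp B_\kappa),\qquad Q_\kappa^D=8e\,\mathcal N A_\kappa d_\kappa , \tag{17}$$

where

$$\mathcal N=\frac{Zn_0cb\,u_R}{2m^{5/2}},\qquad A_\kappa=\frac{\langle uG_\kappa\rangle}{u_R},\qquad B_\kappa=\frac{\langle u\epsilon F_\kappa\rangle}{u_R}.$$

#### 4. Dataset

We take $c$, β, $R$ and the monopole integrals from Table A.2 of Ref. [7], so that the two calculations describe the same nuclei. For the deformed density we use the skin thickness $t=4a\ln3=2.3$ fm. The equivalent spherical density of Ref. [7] has nearly the same surface variance as the true angular average: 1.28 fm² against 1.27 fm² in ¹⁶⁶Er. We therefore keep its values of $I$.

#### 5. Uncertainties

As a test we evaluate Eq. (11) by the rule (13), with the equivalent spherical densities of Ref. [7]. Table I compares the result with their numerical solution of the Dirac equation. The two agree to about 1% for all five nuclei, with no adjusted parameter.

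**TABLE I.** Inputs, muon parameters and test of the wave functions. Lengths are in fm, $E_b$ in MeV and $S^{(p)}$ in $m^{5/2}$.

| Isotope | $c$ | β | $R$ | $E_b$ | $Ru_R^2$ | $S^{(p)}$, Eq. (11) | $S^{(p)}$, Ref. [7] |
|---|---|---|---|---|---|---|---|
| ¹⁵⁴Sm | 5.966 | 0.345 | 6.535 | 7.10 | 0.611 | 0.0620 | 0.0614 |
| ¹⁶⁶Er | 6.098 | 0.351 | 6.698 | 8.11 | 0.657 | 0.0614 | 0.0609 |
| ¹⁸⁴W | 6.360 | 0.260 | 6.865 | 9.13 | 0.700 | 0.0559 | 0.0556 |
| ¹⁹⁷Au | 6.554 | −0.125 | 6.967 | 10.01 | 0.727 | 0.0516 | 0.0512 |
| ²³⁸U | 7.011 | 0.288 | 7.467 | 12.08 | 0.782 | 0.0340 | 0.0337 |

The quadrupole integrals are less sensitive than $S^{(p)}$ to the position of the surface. The function $\hat j_2$ peaks at $z=3.87$, while $z(\bar r)$ lies between 3.65 and 4.28. The muon function $u$ also peaks near the surface.

We assign a relative uncertainty of 10% to the scalar and vector corrections. This covers the wave functions, the skin thickness and the Coulomb coupling of Appendix B. We assign 20% to the dipole correction, for which we have not evaluated the Coulomb coupling separately. These are estimates and not rigorous bounds. They exclude the error in β, which enters the corrections quadratically.

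### C. Results

For a single operator with monopole integral $I$, we define

$$q=\frac1{|\beta|}\Big(\tfrac35Q_{-3}^2+\tfrac25Q_2^2\Big)^{1/2}.$$

The rate in the conversion line is then

$$\boxed{\;\Gamma=\Gamma_{\rm sph}\,(1+\Delta),\qquad \Delta=\Big(\frac{\beta q}{I}\Big)^2 ,\;} \tag{18}$$

where $\Gamma_{\rm sph}$ is the rate of Ref. [7]. The same factor applies whether the rate is normalized to muon captures or to muon stops. Table II gives $q$ and Δ.

**TABLE II.** Quadrupole overlap integrals per unit deformation, in $m^{5/2}$, and the resulting increase of the rate.

| Isotope | $q_D$ | $q_S$ | $q_V$ | $\Delta_D$ | $\Delta_S$ | $\Delta_V$ |
|---|---|---|---|---|---|---|
| ¹⁵⁴Sm | 0.175 | 0.0744 | 0.0781 | 12% | 17% | 10% |
| ¹⁶⁶Er | 0.192 | 0.0806 | 0.0857 | 15% | 22% | 12% |
| ¹⁸⁴W | 0.205 | 0.0844 | 0.0916 | 10% | 16% | 8% |
| ¹⁹⁷Au | 0.214 | 0.0883 | 0.0958 | 3% | 5% | 2% |
| ²³⁸U | 0.215 | 0.0816 | 0.0961 | 23% | 49% | 17% |

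The correction is much larger than $b^2\simeq1\%$. The s-wave electron changes sign inside a heavy nucleus, which suppresses $I$, while the d wave has its maximum at the surface, where $\rho_2$ is concentrated.

The coefficients $q$ vary slowly with $Z$. Interpolation in Table II therefore extends Eq. (18) to the other deformed isotopes of Ref. [7], and Appendix A gives examples. For neutron operators with the same radial profile, multiply $Q_\kappa$ by $N\beta_n/(Z\beta)$, where $\beta_n$ is the neutron deformation. For a mixture of operators, the amplitudes (17) must be added in each channel before squaring.

The new term can exceed the difference between the existing tables. For ¹⁵⁴Sm, Refs. [9] and [7] give $V^{(p)}=0.0852$ and $0.0854$, and $S^{(n)}=0.0895$ and $0.0917$. The corresponding rates differ by 0.5% and 5%, whereas both tables omit contributions of 10% and 17%. In the rare earths the new term is comparable to the density uncertainty estimated in Ref. [9], but it is always positive and better monopole densities cannot supply it.

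## IV. POSSIBLE TARGET CONSIDERATIONS

The correction depends on the operator. The ratio of the scalar rate to the vector rate rises by 9% in ¹⁶⁶Er and by 28% in ²³⁸U. An analysis based on the spherical tables would misattribute this shift to the couplings.

Deformation also reduces the set of couplings to which a target is blind. For a spherical nucleus, one linear condition per chirality, $I=0$, makes the coherent rate vanish [5]. At order β², Eq. (7) requires $Q_{-3}=Q_2=0$ as well. Suppose that the scalar and vector proton amplitudes cancel in $I$. The remaining rate, relative to the spherical rate of either operator alone, is

$$\sum_\kappa w_\kappa\Big(\frac{Q^V_\kappa}{V^{(p)}}-\frac{Q^S_\kappa}{S^{(p)}}\Big)^2 .$$

The direct terms give about 2% for ¹⁶⁶Er and 9% for ²³⁸U.

For odd nuclei, part of the correction is strictly elastic. Consider an unpolarized atom whose ground state has spin $J$ and heads a band with $K=J$. The usual intensity rule [19] sends a fraction $\langle JK20|J'K\rangle^2$ of the quadrupole rate to the level $J'$. The ground state receives the fraction

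$$\frac{J(2J-1)}{(J+1)(2J+3)} .$$

This is $7/15$ for ¹⁶⁵Ho and ¹⁸¹Ta. Their elastic rates thus exceed the tabulated ones by 3–7%, even with perfect energy resolution.

Gold is only weakly affected: the SINDRUM II limits on individual couplings tighten by 1–2%. The rigid rotor is a rough description of gold and its neighbors, so the entries from Os to Au are indicative. Our calculation does not alter the results of Refs. [11, 16] for aluminum and titanium.

## V. CONCLUSIONS

We have extended the $(Z,A)$ dependence of coherent μ→e conversion beyond the spherical approximation used in Refs. [3, 7, 9]:

- In the adiabatic limit, the rate summed over the rotational band equals the rate in the intrinsic deformed field, for any initial spin state.
- At order β² the rate is given by Eq. (7), which contains two new coherent amplitudes for each operator.
- These amplitudes raise the rates by up to 22% in the rare earths and by up to 49% in ²³⁸U, and they change the ratios used to distinguish operators.

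The first two results are analytic. The numerical values rely on the approximations of Sec. III B and Appendix B, and on the deformations adopted in Ref. [7]. A coupled-channel solution of Eq. (2) with measured transition densities would reduce the remaining uncertainty.

## APPENDIX A: TABLE OF OVERLAP INTEGRALS

Table A.1 gives the quantities that enter Eq. (17).

**TABLE A.1.** Components of the quadrupole overlap integrals.

| Isotope | $\mathcal N/\beta$ | $A_{-3}$ | $B_{-3}$ | $d_{-3}$ | $A_2$ | $B_2$ | $d_2$ |
|---|---|---|---|---|---|---|---|
| ¹⁵⁴Sm | 0.0774 | 0.984 | −0.090 | 0.742 | 0.979 | 0.077 | 1.200 |
| ¹⁶⁶Er | 0.0834 | 0.996 | −0.101 | 0.733 | 0.989 | 0.075 | 1.219 |
| ¹⁸⁴W | 0.0866 | 1.018 | −0.114 | 0.728 | 1.005 | 0.069 | 1.245 |
| ¹⁹⁷Au | 0.0894 | 1.030 | −0.118 | 0.719 | 1.018 | 0.074 | 1.253 |
| ²³⁸U | 0.0904 | 0.990 | −0.153 | 0.716 | 0.960 | 0.031 | 1.343 |

As a worked example, ¹⁶⁶Er has $n_0=9.547\times10^{-4}$ fm⁻³, $u_R=0.3132$ fm$^{-1/2}$ and $\vartheta=0.00248$. The values at the three nodes of Eq. (13) are:

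| $r$ (fm) | $z$ | $u/u_R$ | $\epsilon$ |
|---|---|---|---|
| 4.118 | 2.474 | 0.861 | 0.093 |
| 6.291 | 3.740 | 0.998 | 0.132 |
| 8.464 | 4.962 | 0.951 | 0.154 |

At the central node, $m/k=0.935$, $\nu=0.922$, $\xi=0.224$, $L_2=0.243$ and $E=0.204$.

Table A.2 applies Eq. (18) to further isotopes, with $q$ interpolated linearly in $Z$ (extrapolated for Nd). Since $q$ scales roughly as $c^{-2}$ and depends weakly on β, interpolation adds an uncertainty of about 12% of Δ. The odd–even staggering reflects the different sources of β used in Ref. [7].

**TABLE A.2.** Increase of the conversion rate, in percent.

| Isotope | β | $\Delta_D$ | $\Delta_S$ | $\Delta_V$ |
|---|---|---|---|---|
| ¹⁵⁰Nd | 0.371 | 14 | 19 | 11 |
| ¹⁵²Sm | 0.309 | 9 | 13 | 7 |
| ¹⁵³Eu | 0.249 | 6 | 8 | 5 |
| ¹⁵⁸Gd | 0.350 | 14 | 20 | 11 |
| ¹⁵⁹Tb | 0.300 | 10 | 15 | 8 |
| ¹⁶⁴Dy | 0.358 | 15 | 22 | 12 |
| ¹⁶⁵Ho | 0.284 | 10 | 15 | 8 |
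| ¹⁶⁹Tm | 0.298 | 10 | 15 | 8 |
| ¹⁷⁴Yb | 0.336 | 15 | 22 | 12 |
| ¹⁷⁵Lu | 0.289 | 12 | 19 | 10 |
| ¹⁸⁰Hf | 0.286 | 12 | 18 | 9 |
| ¹⁸¹Ta | 0.255 | 10 | 15 | 7 |
| ¹⁸⁷Re | 0.221 | 7 | 11 | 5 |
| ¹⁹²Os | 0.169 | 5 | 8 | 4 |
| ¹⁹³Ir | 0.141 | 3 | 5 | 2 |
| ¹⁹⁴Pt | −0.145 | 4 | 6 | 3 |
| ²³²Th | 0.263 | 18 | 36 | 13 |

## APPENDIX B: COUPLING THROUGH THE QUADRUPOLE COULOMB FIELD

We estimate the remaining terms of Eq. (7) for the scalar and vector operators. We use the surface model of Sec. III B 3, with a sharp surface at $r=1$ and $k=x$, and keep upper components only. Up to a common factor, $I=L_0$ and $Q_\kappa=b\hat j_2(x)$. The quadrupole potential is $\Phi_2=\frac35Z\alpha\,b\,\varphi$, with $\varphi=r^2$ inside and $\varphi=r^{-3}$ outside.

**Muon.** Following Sternheimer [20], we write the perturbed wave function as $g\,[1+b\,\eta(r)\mathcal Y]$. The equation $\nabla^2\psi+(k^2-m^2)\psi=0$ gives

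$$(u^2\eta')'-6u^2\eta/r^2=-\tfrac65Z\alpha\,x\,\varphi\,u^2 .$$

The Ritz method with $\eta=\eta_1\min(r^2,1)$ yields

$$\eta_1=\frac65Z\alpha\,x\;\frac{\int_0^1r^6g^2dr+\int_1^\infty r^{-1}g^2dr}{10\int_0^1r^4g^2dr+6\int_1^\infty g^2dr}\simeq0.11\,Z\alpha\,x .$$

The ratio of integrals is 0.096 at $\nu=1$ and 0.091 at $\nu=1.35$.

**Electron.** Let $\lambda=3Z\alpha/(5x)$ and $\delta G=\lambda b\,y(z)$. Eliminating the lower component, a wave $(G,F)$ in channel $\kappa$ feeds channel $\kappa'$ through

$$y''+\Big[1-\frac{\kappa'(\kappa'+1)}{z^2}\Big]y=-2\varphi G+\varphi'F+\frac{\kappa-\kappa'}{z}\varphi F .$$

Only the $w$-weighted average over the two d channels is needed. Let $\hat n_l=zy_l(z)$ denote the irregular Riccati–Bessel functions. The averaged solutions, which can be checked by substitution, are:

| Mixing | $z<x$ | $z>x$ |
|---|---|---|
| d→s | $x^{-2}\big(\frac12z^2\hat j_2-\frac13z^3\hat j_3\big)+a_1\hat j_0$ | $\frac12x^3\big(z^{-3}\hat j_2-z^{-2}\hat j_1\big)+a_2\hat n_0$ |
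| s→d | $x^{-2}\big(\frac56z^2\hat j_0-\frac13z^3\hat j_1\big)+a_3\hat j_2$ | $\frac12x^3z^{-2}\hat j_1+a_2\hat n_2$ |

Continuity of $y$ and $y'$ at $x$ gives

$$a_1=p\sin x+p'\cos x,\qquad a_2=p\cos x-p'\sin x,$$

where $p=\frac56(x\hat j_3-3\hat j_2)$ and $p'=\frac56(x-3/x)\hat j_2$. The constant $a_3$ is not needed. The two matching problems give the same $a_2$, as the symmetry of the reaction matrix requires.

**Total.** Inserting these solutions in Eqs. (5)–(7) changes Δ by the relative amount

$$\frac{2}{\hat j_2}\Big[\eta_1L_2+\lambda\Big(a_1L_0+\frac{L_2}{2}-\frac{xL_3}{3}\Big)\Big]+\frac{2L_0}{\hat j_2^2}\Big[\eta_1\hat j_0+\lambda\Big(\frac{x\hat j_1}{2}+a_2\hat n_2\Big)\Big],$$

with all Bessel functions evaluated at $x$. The four terms, in the order written, are:

| Isotope | $x$ | $\nu$ | Muon, $Q$ | Electron, $Q$ | Muon, $\delta I$ | Electron, $\delta I$ | Sum |
|---|---|---|---|---|---|---|---|
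| ¹⁶⁶Er | 3.74 | 0.92 | +0.090 | −0.084 | −0.050 | +0.032 | −0.01 |
| ²³⁸U | 4.28 | 1.28 | +0.173 | −0.076 | −0.076 | +0.028 | +0.05 |

The lower component of the $d_{3/2}$ muon admixture is not suppressed by $\epsilon$. It adds $\pm4\eta_1/[x(x+m\bar r)]$, with the upper sign for the vector operator. This is 0.03 in erbium and 0.04 in uranium.

The reaction-matrix elements are of size $\lambda ba_2\lesssim0.02$, so the last term of Eq. (7) is below $10^{-3}$ of the rate. We have not evaluated $\delta I_2$. By power counting it is of relative order $b^2Z\alpha\,\eta_1\sim10^{-3}$.
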